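\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Soliton hierarchies from St\"ackel systems\\ beyond the Benenti class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\l aszak and Marciniak derived soliton hierarchies from St\"ackel systems of Benenti class. They left open the cases of other exponents and of separation curves of higher degree in the momenta. We treat both, for the curves $\sum_k H_k\mu^{\alpha_k}\lambda^{\beta_k}=\mu^N-\lambda^M$ with an arbitrary set of interior monomials. Each such curve generates an infinite hierarchy of commuting local evolution equations, with an explicit number of components, a zero curvature representation and infinitely many nontrivial conservation laws. The St\"ackel solutions are dense in every jet space, so they determine the hierarchy.
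\end{abstract}

\section{Introduction}

The link between soliton PDE's and separable Hamiltonian ODE's is usually established by starting from the PDE, whose stationary flows separate on a spectral curve. B\l aszak and Marciniak \cite{BM} started from the curve instead. For the Benenti class
\[
H_1\lambda^{n-1}+H_2\lambda^{n-2}+\dots+H_n=\tfrac12\lambda^m\mu^2+\lambda^k
\]
they eliminated all but a fixed number of Vi\`ete coordinates from the equations of motion. The resulting evolution equations stabilize as $n$ grows and form a commuting hierarchy. Their paper ends with two problems: to replace the exponents $n-1,\dots,0$ by arbitrary ones, and to allow powers of $\mu$ in the coefficients of the $H_k$.

The Benenti case is by now well understood. It leads to the coupled KdV and coupled Harry Dym hierarchies \cite{BM2,MB,SBM}. Benenti systems are also the finite dimensional reductions of the larger family of Bolsinov, Konyaev and Matveev \cite{BKM,BKM2}, whose spectral problem is of second order \cite{KM}. For part of that family, Quaschner and Steneker \cite{QS} proved that St\"ackel solutions realize all jets, or generic jets, of initial data.

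Less is known outside this class. Other exponents are related to the Benenti ones by multi-time reciprocal transformations, both for the ODE's and for the dispersionless Killing systems \cite{BS,SB}. Such a transformation mixes $x$ with higher times, so it is not evident that it takes a dispersive hierarchy to a local evolutionary one. For curves of higher degree, the case where the number of points equals the genus is the classical theory of Gelfand--Dickey hierarchies \cite{Kr,SW,FMT}; a different choice of $x$ then gives the fractional KdV hierarchies \cite{CFMP}. With fewer points the motion takes place on nonlinear subvarieties of Jacobians (cf.\ \cite{Van}), whose infinite dimensional analogues are the Birkhoff strata of the Sato Grassmannian. The ``hidden'' Gelfand--Dickey hierarchies on these strata were studied in \cite{KMM}, where, under additional conditions, only the KdV and Boussinesq types were found.

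In the present paper we give one construction that works for every degree $N$ and every pattern of exponents. The main result, Theorem \ref{main}, says that the St\"ackel equations close to a local evolutionary hierarchy with exactly $(N-1)p$ components, where $p$ is read off from the curve. The hierarchies of \cite{BM} with $m=0$, the Gelfand--Dickey hierarchies and the fractional KdV hierarchies are special cases. To our knowledge the general statement is new, already for $N=2$. The strategy of eliminating Vi\`ete coordinates comes from \cite{BM}. The infinite system to which we apply it extends the universal hierarchy of \cite{MAS} and the Gelfand--Dickey reductions of the central system of \cite{FMP}.

The exposition runs as follows. Sections 2 and 3 introduce the curves and their Vi\`ete coordinates. Section 4 finds the equations of motion in the limit of many degrees of freedom, and Section 5 carries out the elimination. Section 6 treats the Lax representation and the conservation laws. Examples are given in Section 7, and three proofs are placed in appendices.

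\section{Separation relations}

We work over $\C$. Consider a separation curve
\begin{equation}\label{curve}
\sum_{k=1}^n H_k\,\mu^{\alpha_k}\lambda^{\beta_k}=\mu^N-\lambda^M,\qquad N\ge2,
\end{equation}
whose monomials are distinct and \emph{interior}, that is,
\begin{equation}\label{interior}
\alpha_k,\beta_k\ge0,\qquad M(\alpha_k+1)+N(\beta_k+1)<NM .
\end{equation}
Any finite set of monomials satisfies (\ref{interior}) when $N\ge2+\max\alpha_k$ and $M$ is large enough. Hence no pattern of exponents is excluded.

We embed (\ref{curve}) in a sequence of curves by labelling monomials in a way that does not change under $M\to M+N$. The labels lie in the group
\[
\G=\{k=(w,c)\in\Z\times\Z_N:\ w\equiv Mc \pmod N\}.
\]
We call $w=w(k)$ the \emph{weight} and $c=c(k)$ the \emph{class} of $k$. If $\gcd(N,M)=1$, a label is determined by its weight and $\G\cong\Z$. For $0\le c\le N-1$ and $\beta\ge0$ put
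\begin{equation}\label{label}
m_k=\lambda^{\beta}\mu^{N-1-c},\qquad k=(Mc-N(\beta+1),\,c).
\end{equation}
Then $\lambda m_k=m_{k-\nu}$, where $\nu=(N,0)$. The monomial $m_k$ is interior exactly when $k$ belongs to
\[
\G_+=\{k:\ w(k)>0,\ c(k)\ne0\}.
\]

Let $\Gamma\subset\G_+$ be the finite set of \emph{holes}, the labels of the interior monomials absent from (\ref{curve}), and let $T=\G_+\setminus\Gamma$. From now on $N$, $\Gamma$ and the residue of $M$ modulo $N$ are fixed, while $M$ increases in steps of $N$. Let $T_M$ consist of those $k\in T$ that have the form (\ref{label}) for a given $M$. It contains every $k\in T$ with $w(k)<M$. Our sequence of curves, which starts with (\ref{curve}), is
\begin{equation}\label{P}
P(\lambda,\mu)\equiv\mu^N-\lambda^M-\sum_{k\in T_M}H_km_k=0,\qquad n=|T_M|.
\end{equation}
For $N=2$ one step replaces $(\beta_1,\dots,\beta_n)$ by $(\beta_1+1,\dots,\beta_n+1,0)$. In the Benenti class this is the step $n\to n+1$ of \cite{BM}.

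Let $\xi_i=(\lambda_i,\mu_i)$, $i=1,\dots,n$, be canonical pairs. The relations $P(\xi_i)=0$ define Poisson commuting Hamiltonians $H_k$ (see \cite[Section 2]{BM}). Let $\tilde s$ be the inverse St\"ackel matrix, so that $\sum_i\tilde s_{ki}m_l(\xi_i)=\delta_{kl}$ for $k,l\in T_M$. Differentiating the relations, we find the Hamilton equations
\begin{equation}\label{ham}
\frac{\partial\lambda_i}{\partial t_k}=\tilde s_{ki}P_\mu(\xi_i),\qquad
\frac{\partial\mu_i}{\partial t_k}=-\tilde s_{ki}P_\lambda(\xi_i).
\end{equation}
One of the times, $x=t_{k_0}$, will serve as the space variable.

\begin{definition}
A label $k_0\in T$ is admissible if $\Gamma\cup\{k_0\}$ has only one element $\kappa$ of maximal weight, and $\gcd(c(\kappa),N)=1$. We then write $p=w(\kappa)$.
\end{definition}

Admissible labels always exist: any label in $T$ of class $1$ that is heavier than all holes will do. If $N=2$, or if $N$ is a prime not dividing $M$, every $k_0\in T$ is admissible.

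\section{Vi\`ete coordinates for an arbitrary class}

Up to sign, the usual Vi\`ete polynomials express $\lambda^n$ through $\lambda^{n-1},\dots,1$ at the points $\lambda_i$. We generalize this by interpolating with the $n$ lowest monomials, whatever the holes are.

Let $\Gamma^0$ consist of $|\Gamma|$ elements of $\G_+$ of smallest weight, with ties broken in any fixed way. Put
\[
T^0=\G_+\setminus\Gamma^0,\qquad S=\Gamma^0\cup\{j\in\G:\ w(j)\le0,\ j\ne0\},
\]
and define $T^0_M$ in the same way as $T_M$. Then
\begin{equation}\label{split}
\G=S\sqcup T^0\sqcup\{0,\nu,2\nu,\dots\},\qquad w(j)\le w(k)\quad(j\in S,\ k\in T^0).
\end{equation}
Let $j_c$ be the heaviest element of $S$ of class $c$; in particular $j_0=-\nu$. The set $S$ consists of the labels $j_c-r\nu$ with $r\ge0$. The set $T^0$ consists of the labels $j_c+r\nu$ with $c\neq0$ and $r\ge1$.

For large $M$ we have $|T^0_M|=n$, and the labels of the monomials (\ref{label}) are exactly the elements of $S\cup T^0_M$. The \emph{Vi\`ete functions} $h_{jk}$ are the rational functions on the phase space defined by
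\begin{equation}\label{viete}
m_j(\xi_i)=\sum_{k\in T_M^0}h_{jk}\,m_k(\xi_i),\qquad i=1,\dots,n .
\end{equation}
We set $h_{jk}=0$ for $k\in T^0\setminus T^0_M$. Multiplying (\ref{viete}) by $\lambda_i$ gives
\begin{equation}\label{rec}
h_{j-\nu,k}=h_{j,k+\nu}+\sum_{c\ne0}h_{j,j_c+\nu}\,h_{j_c,k},\qquad j\in S,\ k\in T^0 .
\end{equation}

This recursion does not involve $M$. We therefore introduce the polynomial ring $\A$ in independent variables $h_{j_c,k}$, where $c\in\Z_N$ and $k\in T^0$. These variables are the \emph{Vi\`ete coordinates}. We define $h_{jk}\in\A$ for the other $j\in S$ by (\ref{rec}), and put $h_{jk}=\delta_{jk}$ for $j\in T^0$.

The ring $\A$ is graded by giving $h_{jk}$ the weight $w(k)-w(j)$. By (\ref{split}) all coordinates have nonnegative weight, and each weight occurs finitely many times. Let $\F$ be the field of fractions of $\A$. Let $\F_v$ be its subfield generated by the coordinates of weight at most $v$, so that $\F_{-1}=\C$. Finally, let $\pi_M$ denote the substitution of the Vi\`ete functions for the coordinates.

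\begin{lemma}\label{indep}
For each $v$ and all sufficiently large $M$, the images under $\pi_M$ of the coordinates of weight at most $v$ are algebraically independent. Thus $\pi_M$ embeds $\F_v$ in the field of rational functions on the phase space.
\end{lemma}

The proof is in Appendix A.

\section{The universal system}

Consider formal series $\sum_{k\in\G}\phi_kz^k$ in which the weights $w(k)$ are bounded above, with $z^kz^l=z^{k+l}$. Write $\langle\,\cdot\,\rangle$ for the coefficient of $z^0$, and identify $\lambda$ with $z^\nu$. For $k\in T^0$ and $j\in S$ put
\[
f_k=z^k+\sum_{i\in S}h_{ik}z^i,\qquad g_j=z^{-j}-\sum_{l\in T^0}h_{jl}z^{-l}.
\]
Define derivations $\partial_k$ of $\A$, for $k\in T^0$, by their values on the coordinates:
\begin{equation}\label{univ}
\partial_kh_{jl}=\langle f_kf_lg_j\rangle,\qquad j\in\{j_0,\dots,j_{N-1}\},\quad l\in T^0 .
\end{equation}
The right hand side is a finite sum, and $\partial_k$ raises weights by $w(k)$.

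To compare (\ref{univ}) with (\ref{ham}), let $s$ be the inverse of the matrix $(m_k(\xi_i))$ with $k\in T^0_M$. Introduce the vector fields
\[
X_k\lambda_i=s_{ki}P_\mu(\xi_i),\qquad X_k\mu_i=-s_{ki}P_\lambda(\xi_i),\qquad k\in T_M^0 ,
\]
where $P$ is still the polynomial (\ref{P}) with holes $\Gamma$.

\begin{lemma}\label{stab}
For each $F\in\F$ and $k\in T^0$ we have $X_k(\pi_MF)=\pi_M(\partial_kF)$ for all sufficiently large $M$.
\end{lemma}

The proof is in Appendix B.

It remains to pass from $T^0$ to $T$. Consider the matrix $(h_{kl})$ with $k\in T$ and $l\in T^0$. Listing the labels in $T\cap T^0$ first, we can write it and its inverse as
\begin{equation}\label{a}
(h_{kl})=\begin{pmatrix}I&0\\ B&\Theta\end{pmatrix},\qquad
(a_{lk})=\begin{pmatrix}I&0\\ -\Theta^{-1}B&\Theta^{-1}\end{pmatrix}.
\end{equation}
Here $\Theta$ is a finite square matrix, with rows indexed by $\Gamma^0\setminus\Gamma$ and columns by $\Gamma\setminus\Gamma^0$. It is invertible because $\pi_M\det\Theta$ is, up to sign, the ratio of the determinants $\det(m_k(\xi_i))$ for $T_M$ and for $T^0_M$. Such a determinant is a nonzero polynomial for any $n$ distinct monomials. For $k\in T$ and $j\in S\cup T^0$ we define the finite sums
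\[
D_k=\sum_{l\in T^0}a_{lk}\partial_l,\qquad \tilde h_{jk}=\sum_{l\in T^0}h_{jl}a_{lk}.
\]

\begin{theorem}\label{comm}
For each $F\in\F$ and $k\in T$,
\begin{equation}\label{transfer}
\frac{\partial}{\partial t_k}(\pi_MF)=\pi_M(D_kF)
\end{equation}
for all sufficiently large $M$. Moreover, for $k,l\in T$ and $j\in S\cup T^0$,
\begin{equation}\label{cl}
[D_k,D_l]=0,\qquad D_k\tilde h_{jl}=D_l\tilde h_{jk}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{viete}) and (\ref{a}), $\tilde s_{ki}=\sum_l\pi_M(a_{lk})s_{li}$. Hence $\partial/\partial t_k=\sum_l\pi_M(a_{lk})X_l$, and (\ref{transfer}) follows from Lemma \ref{stab}. The flows (\ref{ham}) commute, so $\pi_M([D_k,D_l]F)=0$ for large $M$. Lemma \ref{indep} then gives $[D_k,D_l]F=0$.

On the phase space, the $\tilde h_{jl}$ become the coefficients for which $\tilde g=m_j-\sum_{l\in T_M}\tilde h_{jl}m_l$ vanishes at all $\xi_i$. Differentiating $\tilde g(\xi_i)=0$ along (\ref{ham}) yields
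\begin{equation}\label{sym}
\frac{\partial\tilde h_{jl}}{\partial t_k}=\sum_i\tilde s_{ki}\tilde s_{li}\,\{\tilde g,P\}(\xi_i),
\qquad \{g,P\}=g_\lambda P_\mu-g_\mu P_\lambda .
\end{equation}
This is symmetric in $k$ and $l$, and Lemma \ref{indep} again carries the identity over to $\F$.
\end{proof}

\section{Elimination procedure}

The derivations $D_k$ involve infinitely many unknowns. We now use the $x$-flow to express all of them through finitely many. Let $Y_v$ be the column of coordinates of weight $v$. The coprimality condition in the next lemma plays the role that regularity of the leading term plays in the Drinfeld--Sokolov construction \cite{DS}.

\begin{lemma}\label{rank}
Let $\kappa\in T^0$ have weight $p$ and class $b$, with $\gcd(b,N)=1$. For $v\ge0$,
\[
\partial_\kappa Y_v=C_vY_{v+p}+(\text{polynomials in coordinates of weight}<v+p),
\]
where the entries of $C_v$ are polynomials in the coordinates of weight zero. The rows of the constant matrix $C_v(0)$ are linearly independent.
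\end{lemma}

\begin{proof}
The form of the equation follows from homogeneity. The matrix $C_v(0)$ is the linear part of $\partial_\kappa$, so we compute modulo terms of degree at least two in the coordinates.

By (\ref{rec}), $h_{j-\nu,k}\equiv h_{j,k+\nu}$. Hence each $h_{jk}$ with $j\in S$, $k\in T^0$ is congruent to a coordinate that depends only on $\delta=k-j$ and $c=c(k)$. Denote this coordinate by $y_\delta(c)$, and put $y_\delta(0)=0$. Different pairs $(\delta,c)$ with $c\ne0$ give different coordinates.

In (\ref{univ}) with $k=\kappa$, the labels $j-l$ and $j-\kappa$ lie in $S$ by (\ref{split}). The label $\kappa+l$ lies in $T^0$ unless its class is zero. Thus
\[
\partial_\kappa h_{jl}\equiv h_{j-l,\kappa}+h_{j-\kappa,l}-h_{j,\kappa+l},
\]
with the last term absent when $c(\kappa+l)=0$. In other words,
\begin{equation}\label{lin}
\partial_\kappa y_\delta(c)\equiv y_{\delta+\kappa}(b)+y_{\delta+\kappa}(c)-y_{\delta+\kappa}(b+c).
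\end{equation}

Different $\delta$ involve disjoint sets of variables. For a fixed $\delta$, the right hand sides are some of the $N-1$ forms $y(b)+y(c)-y(b+c)$, $c\neq0$, in the variables $y(1),\dots,y(N-1)$. If all these forms vanish, then $y(rb)=ry(b)$ for $r=1,\dots,N$. Taking $r=N$ gives $y(b)=0$, and then $y=0$ because $b$ generates $\Z_N$. The forms are therefore independent.
\end{proof}

\begin{theorem}\label{main}
Let (\ref{curve}) be any separation curve satisfying (\ref{interior}), let $k_0$ be admissible, and put $x=t_{k_0}$ and $D=D_{k_0}$. There is a set $u$ of exactly $(N-1)p$ Vi\`ete coordinates such that $u,Du,D^2u,\dots$ are algebraically independent and generate $\F$. Writing $D_ku$ in these generators gives local evolution equations
\begin{equation}\label{hier}
u_{t_k}=Z_k(u,u_x,u_{xx},\dots),\qquad k\in T,
\end{equation}
with rational right hand sides independent of $M$. They have the following properties.
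\begin{enumerate}
\item The flows (\ref{hier}) commute, and their differential orders are unbounded.
\item For each $k$ and all large $M$, every solution of the St\"ackel system (\ref{ham}) on which the denominators do not vanish gives a solution $\pi_Mu$ of the $k$-th equation.
\item For each $r$ and all large $M$, the $r$-jets in $x$ of these solutions contain a Zariski open dense subset of the jet space. Hence property 2 determines $Z_k$ uniquely.
\item If $\Gamma=\{k\in\G_+:\ w(k)\le J\}$ for some $J\ge0$, then all $Z_k$ are differential polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The leading term of $D$.} The set $\Gamma\cup\{k_0\}$ contains $|\Gamma|$ labels of weight less than $p$. So all elements of $\Gamma^0$ have weight less than $p$, and $\kappa\in T^0$.

By (\ref{a}), $a_{lk_0}$ vanishes unless $l\in\Gamma\cup\{k_0\}$. It is a rational function of the $h_{jl'}$ with $j\in\Gamma^0$ and $l'\in(\Gamma\cup\{k_0\})\cap T^0$. These have weight at most $p-1$, because $w(j)\ge1$. Therefore $a_{lk_0}\in\F_{p-1}$.

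The coefficient $a=a_{\kappa k_0}$ is nonzero. Indeed, it equals $1$ if $\kappa=k_0$. Otherwise Cramer's rule expresses $\pi_Ma$, up to sign, as the ratio of the determinants $\det(m_k(\xi_i))$ for $(T_M\setminus\{k_0\})\cup\{\kappa\}$ and for $T_M$.

Every other $\partial_l$ occurring in $D$ has $w(l)<p$. Lemma \ref{rank} now gives $D\F_v\subset\F_{v+p}$ and
\begin{equation}\label{lead}
DY_v\equiv a\,C_vY_{v+p}\pmod{\F_{v+p-1}},\qquad v\ge0 .
\end{equation}

\emph{Choice of the fields.} For $v<p$ put $u_v=Y_v$. For $v\ge p$, complete the independent rows of $C_{v-p}(0)$ to an invertible matrix by adding unit rows, and let $u_v$ be the entries of $Y_v$ selected by the added rows. Let $u$ be the union of all $u_v$.

Put $U_v=u_v$ for $v<p$, and let $U_v$ be the column formed by $DU_{v-p}$ and $u_v$ for $v\ge p$. Together the $U_v$ list each derivative of each field once. We claim that
\begin{equation}\label{tri}
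U_v=E_vY_v+R_v ,
\end{equation}
where $E_v$ is an invertible square matrix and the entries of $E_v$ and $R_v$ lie in $\F_{v-1}$.

This is trivial for $v<p$. For $v\geq p$, apply $D$ to (\ref{tri}) at level $v-p$. The terms $(DE_{v-p})Y_{v-p}$ and $DR_{v-p}$ lie in $\F_{v-1}$, so (\ref{lead}) gives
\[
DU_{v-p}\equiv a\,E_{v-p}C_{v-p}Y_v\pmod{\F_{v-1}} .
\]
The matrix $C_{v-p}$ completed by the chosen unit rows is invertible, since it is so at the origin. As $a\ne0$, the claim follows.

By (\ref{tri}), the entries of $U_v$ are algebraically independent over $\F_{v-1}$ and generate $\F_v$ over it. Induction on $v$ shows that the derivatives of $u$ generate $\F$ freely.

\emph{The number of fields.} Since $|u_v|=|Y_v|-|Y_{v-p}|$, the number of fields of weight at most $V$ equals $|Y_{V-p+1}|+\dots+|Y_V|$. Each $\delta\in\G$ of large weight carries exactly $N-1$ coordinates $y_\delta(c)$. Put $d=\gcd(N,M)$. The weights occurring in $\G$ are the multiples of $d$, each occurs $d$ times, and $d$ divides $p$. So any $p$ consecutive weights carry $p$ labels $\delta$, and the sum equals $(N-1)p$ for all large $V$.

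\emph{Properties 1--4.} By (\ref{cl}), $D_k$ commutes with $D$. It is therefore the evolutionary vector field with characteristic $Z_k$, and these vector fields commute with each other.

If $c(k)=1$ and $w(k)>p$, then $k$ is itself admissible, and (\ref{lead}) for $D_k$ shows that the entries of $D_ku$ do not lie in $\F_{w(k)-1}$. Differential functions of bounded order all lie in a single $\F_v$, so the orders are unbounded.

Property 2 follows from (\ref{transfer}). By Lemma \ref{indep} and (\ref{transfer}), the functions $\partial_x^i\pi_Mu$, $i\le r$, are algebraically independent for large $M$. They define a dominant rational map to the jet space, which proves property 3.

Under the assumption of property 4 we have $\Gamma=\Gamma^0$ and $D_k=\partial_k$, and there are no coordinates of weight zero. The induction above then gives constant $E_v$ and polynomial $R_v$. Hence $\A=\C[u,Du,D^2u,\dots]$.
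\end{proof}

In the situation of property 4, admissibility is also necessary for $\A$ to be generated by finitely many fields and their derivatives. Suppose that $b=c(k_0)$ generates a proper subgroup of $\Z_N$. The forms in (\ref{lin}) then all vanish on the indicator function of any other coset of this subgroup. So for every $\delta$ of large weight, some coordinate $y_\delta(c)$ is not the linear part of any $x$-derivative, and infinitely many generators are needed.

\section{Lax representation and conservation laws}

Let $W$ be the space of finite $\F$-linear combinations of the $g_j$, $j\in S$. The recursion (\ref{rec}) can be written as
\[
\lambda g_j=g_{j-\nu}-\sum_{c\ne0}h_{j,j_c+\nu}\,g_{j_c}.
\]
Hence $W$ is a free $\F[\lambda]$-module with basis $\mathbf g=(g_{j_0},\dots,g_{j_{N-1}})^T$. Note also that $\langle f_kg_j\rangle=h_{jk}-h_{jk}=0$, so $\langle f_kW\rangle=0$.

\begin{theorem}\label{lax}
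The hierarchy (\ref{hier}) has the following structures.
\begin{enumerate}
\item Put $\tilde f_k=\sum_la_{lk}f_l$. There are $N\times N$ matrices $A_k$, polynomial in $\lambda$ with coefficients in $\F$, such that
\[
(D_k+\tilde f_k)\mathbf g=A_k\mathbf g,\qquad D_lA_k-D_kA_l+[A_k,A_l]=0 .
\]
\item The functions $\tilde h_{jk_0}$ with $w(j)<0$ and $c(j)\ne0$ are conserved densities of all the flows. They are linearly independent modulo total $x$-derivatives.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi=f_kg_j$, with $k\in T^0$ and $j=j_c$. The sum $\sum_{i\in S}\langle\Phi z^i\rangle g_i$ is finite. Subtracting it from $\Phi$ leaves a series with no terms $z^{-i}$, $i\in S$. The coefficient of this series at $z^{-l}$, $l\in T^0$, is $\langle\Phi f_l\rangle=\partial_kh_{jl}$. Its coefficient at $\lambda^{-r}$, $r\ge0$, is $\langle f_k\lambda^rg_j\rangle=0$. By (\ref{split}) the series equals $-\partial_kg_j$. Thus $(\partial_k+f_k)g_j\in W$, and taking linear combinations defines $A_k$.

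Since $\tilde f_k=\sum_j\tilde h_{jk}z^j$, the operators $D_k+\tilde f_k$ commute by (\ref{cl}). Applying their commutator to $\mathbf g$ gives the zero curvature equation. The conservation laws are the second identity in (\ref{cl}) with $l=k_0$. Their independence is proved in Appendix C.
\end{proof}

\section{Examples}

\subsection{Curves quadratic in momenta}

Let $N=2$ and $M=2n+\sigma$ with $\sigma\ge1$. We denote labels of class $1$ by their weights, so that $T^0=\{\sigma,\sigma+2,\dots\}$. Write
\[
g_{j_1}=z^{-j_1}q,\qquad g_{j_0}=\lambda-z^{-j_1}v,\qquad
q=1+\sum_{r\ge1}q_r\lambda^{-r},\qquad v=\sum_{r\ge1}v_r\lambda^{-r}.
\]
The $q_r$ are the usual Vi\`ete coordinates. Let the subscripts $\pm$ denote the polynomial part in $\lambda$ and the remainder, and put $B_r=(\lambda^rq)_+$. Then $f_{\sigma+2r}=z^\sigma B_r/q+(B_rv/q)_-$, and the conditions $(\partial_k+f_k)g_{j_c}\in W$ give
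\begin{equation}\label{two}
\partial_\sigma q=-2v,\qquad
\partial_\sigma v=q\,(\lambda^\sigma q^{-2})_--\frac{v^2}{q},\qquad
\partial_{\sigma+2r}q=B_r\partial_\sigma q-q\,\partial_\sigma B_r .
\end{equation}
The last equations are the infinite Killing hierarchy of \cite{BM,MAS}.

For the Benenti class with $x=t_\sigma$ we have $p=\sigma$, and the fields are $q_1,\dots,q_\sigma$. Up to a rescaling of times, these are the hierarchies of \cite{BM} with $m=0$. For $\sigma=1$ we get $q_2=\frac14q_{1,xx}+\frac32q_1^2$ and the KdV equation $q_{1,t_3}=\frac14q_{1,xxx}+3q_1q_{1,x}$.

Any other class has exponents $\beta_r=n-r+\rho_r$, where $\rho_1\ge\dots\ge\rho_\ell>0$ and $\rho_r=0$ for $r>\ell$. Condition (\ref{interior}) reads $\sigma>2\rho_1$. Let $x$ be the time of $H_1$. The heaviest hole corresponds to $\lambda^{n-\ell}$, so Theorem \ref{main} gives a hierarchy with $\sigma+2\ell-2$ components.

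For instance, take
\[
H_1\lambda^n+H_2\lambda^{n-1}+H_3\lambda^{n-3}+\dots+H_n=\mu^2-\lambda^{2n+3}.
\]
Here $\Gamma=\{5\}$, $\Gamma^0=\{1\}$ and $\Theta=-q_2$. With $x=t_1$ and $t=t_3$, formula (\ref{a}) gives $\partial_5=-q_2\partial_x$ and $\partial_3=\partial_t-q_1\partial_x$. Substituting in (\ref{two}), we obtain the first nontrivial member of a five-component hierarchy:
\begin{align*}
q_{1,t}&=q_1q_{1,x}-2v_1,\\
q_{2,t}&=q_1q_{2,x}-q_2q_{1,x},\\
q_{3,t}&=q_1q_{3,x}-q_2q_{2,x}+q_1q_2q_{1,x}-2q_2v_1,\\
q_{4,t}&=q_1q_{4,x}-q_2q_{3,x}+q_1q_2q_{2,x}-q_1^2q_2q_{1,x}+2(q_1q_2-q_3)v_1,\\
v_{1,t}&=q_1v_{1,x}-2q_4+6q_1q_3+3q_2^2-12q_1^2q_2+5q_1^4 .
\end{align*}
By Theorem \ref{main}, this system has local symmetries of arbitrarily high order.

\subsection{Curves of higher degree}

Let $\gcd(N,M)=1$, so that labels are integers. The annihilator of $W$ under the pairing $\langle\,\cdot\,\cdot\,\rangle$ is spanned by the $f_k$ and by $1,\lambda,\lambda^2,\dots$, and it is preserved by the operators $\partial_k-f_k$. For $\Gamma=\emptyset$ this is, up to the sign of the times, the $N$-th reduction of the central system \cite{FMP}. The choice $x=t_1$ gives the Gelfand--Dickey hierarchy with $N-1$ fields. The choice $x=t_p$ gives the fractional KdV hierarchy \cite{CFMP}.

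Now take $N=3$ and $\Gamma=\{1\}$, and for convenience of signs put $x=-t_2$, $t=-t_4$. The theorem predicts four fields. Define $\psi$ by $\psi_x=f_2\psi$ and $\psi_t=f_4\psi$, where $f_2=z^2+u_1z+O(z^{-1})$. The series $1$, $\psi_x/\psi$, $\psi_{xx}/\psi$ form an $\F[\lambda]$-basis of the annihilator. Comparing leading coefficients gives
\[
\psi_{xxx}=U\psi_x+V\psi,\qquad \psi_t=\psi_{xx}+B\psi_x-(\tfrac23U+B_x)\psi ,
\]
with $U=3u_1\lambda+u_4$, $V=\lambda^2+u_3\lambda+u_6$ and $B=-u_1^2$. The subscripts of the four fields are their weights. The compatibility conditions are
\begin{align*}
U_t&=-U_{xx}+2V_x+BU_x+2B_xU-2B_{xxx},\\
V_t&=V_{xx}-\tfrac23U_{xxx}+\tfrac23UU_x+BV_x+3B_xV+B_{xx}U-B_{xxxx}.
\end{align*}
The terms in $\lambda^2$ cancel, and the remaining coefficients give four evolution equations. Energy dependent third order problems of this kind are known \cite{AFL,KMM}, so this case serves as a check.

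The theorem does not require a scalar spectral problem. It gives polynomial hierarchies with eight components for $N=3$, $\Gamma=\{1,2\}$, $x=t_4$, and for $N=5$, $\Gamma=\{1\}$, $x=t_2$. For $N=4$ and $\Gamma=\{1\}$ the label $2$ is not admissible, while $x=t_3$ gives nine components.

\section{Conclusions}

We have shown that every pattern of exponents $(\alpha_k,\beta_k)$ in a St\"ackel separation curve generates local soliton hierarchies, once the right hand side $\mu^N-\lambda^M$ is chosen to satisfy (\ref{interior}). For these right hand sides this settles both extension problems of \cite{BM}. It also supplies the integrals of motion asked for there.

Some questions remain. We have not treated a factor $\lambda^m$ in front of $\mu^N$, or negative potentials, which for the Benenti class are covered in \cite{BM,MB,BKM2}. We have not constructed Hamiltonian structures for (\ref{hier}). Finally, for fixed $N$ and $M \bmod N$, hierarchies with the same number of holes are related by the multi-time reciprocal transformations (\ref{a}); we have not classified them up to transformations that preserve $x$.

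\section*{Appendix A}

Here we prove Lemma \ref{indep}. Let $R=\C[\lambda,\mu]$. We use the following facts about the Hilbert scheme of ideals $I\subset R$ of codimension $n$.
\begin{itemize}
\item It is smooth and irreducible \cite{Fog}, so the ideals of $n$ distinct points are dense in it.
\item Its tangent space at $I$ is $\mathrm{Hom}_R(I,R/I)$. A homomorphism $\phi$ corresponds to the first order deformation $m\mapsto m+\varepsilon\phi(m)$, $m\in I$.
\item Given a monomial ideal $I_0$ of codimension $n$, the ideals $I$ for which the monomials outside $I_0$ form a basis of $R/I$ make up an open set $\mathcal U$. The coefficients of any monomial in this basis are regular functions on $\mathcal U$ \cite{Hai}.
\end{itemize}

Write $m_{j_c}=\lambda^{n_c}\mu^{N-1-c}$. By (\ref{label}), $n_0=0$, and the differences $d_c=n_c-n_{c-1}$, $c=1,\dots,N-1$, tend to infinity with $M$. Let $I_0$ be generated by the $m_{j_c}$. For large $M$ the monomials outside $I_0$ are the $m_k$ with $k\in T^0_M$. Thus the Vi\`ete functions are regular on $\mathcal U$. The relations between the generators of $I_0$ are generated by
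\[
\mu\,m_{j_c}=\lambda^{d_c}m_{j_{c-1}},\qquad c=1,\dots,N-1 .
\]

Fix $k=j_{c'}+r\nu\in T^0$, so that $m_k=\lambda^{n_{c'}-r}\mu^{N-1-c'}$. Once all $d_c\ge r$, the monomial $\mu m_k$ and all the $\lambda^{d_c}m_k$ lie in $I_0$. Sending one generator $m_{j_c}$ to $m_k$ and the others to zero then respects the relations, and so defines a tangent vector at $I_0$. Along this vector, $h_{j_c,k}$ has derivative $-1$ and all other coordinates have derivative $0$.

Hence, for large $M$, any given finite set of coordinates has independent differentials at the smooth point $I_0$. These functions are algebraically independent on the irreducible variety $\mathcal U$, and therefore on the phase space. \qed

\section*{Appendix B}

Here we prove Lemma \ref{stab}. By the Leibniz rule and Lemma \ref{indep}, it suffices to take $F=h_{jl}$ with $j=j_c$. We omit $\pi_M$ from the notation. Put $\hat g=m_j-\sum_{r\in T_M^0}h_{jr}m_r$. The computation that gave (\ref{sym}) now gives
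\begin{equation}\label{B1}
X_kh_{jl}=\sum_is_{ki}s_{li}\{\hat g,P\}(\xi_i).
\end{equation}

We first write this sum as a residue. We may assume that the $\lambda_i$ are distinct and that each $P(\lambda_i,\cdot)$ has simple roots. Both conditions are Zariski open. The second is nonempty: the $m_k$, $k\in T_M$, are linearly independent on the curve $\mu^N=\lambda^M$, so we can choose the $\xi_i$ on this curve with $\lambda_i\ne0$ and with an invertible St\"ackel matrix, and then all $H_k$ vanish. Define
\[
\hat f_k=\sum_is_{ki}\,\frac{P(\lambda_i,\mu)}{(\mu-\mu_i)(\lambda-\lambda_i)} ,
\]
which is a polynomial in $\mu$. Let $Q(\lambda)$ be the coefficient of $\mu^{N-1}$ in the remainder of $\hat f_k\hat f_l\hat g$ on division by $P$. Since $P$ is monic in $\mu$, the finite poles of $Q$ are among the $\lambda_i$. By Lagrange interpolation, $Q$ is the sum of $\hat f_k\hat f_l\hat g/P_\mu$ over the $N$ roots $\mu(\lambda)$ of $P$.

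Near $\lambda_i$, the function $\hat f_k$ is regular on all branches except the one through $\xi_i$. On that branch
\[
\hat f_k=\frac{s_{ki}P_\mu(\xi_i)}{\lambda-\lambda_i}+O(1),\qquad
\hat g=\frac{\{\hat g,P\}(\xi_i)}{P_\mu(\xi_i)}(\lambda-\lambda_i)+O\big((\lambda-\lambda_i)^2\big).
\]
So the residue of $Q$ at $\lambda_i$ is the $i$-th term of (\ref{B1}). Consequently $X_kh_{jl}$ is the coefficient of $\lambda^{-1}$ in the expansion of $Q$ at infinity.

To compute this coefficient, put $\ell_k(m)=\sum_is_{ki}m(\xi_i)$ and write $m_r=\lambda^{\beta_r}\mu^{\alpha_r}$. Using $P(\xi_i)=0$ we find
\begin{multline*}
\hat f_k=\sum_{\beta\ge0}\lambda^{-\beta-1}\Big(\sum_{0\le\alpha<N}\ell_k(\lambda^\beta\mu^\alpha)\,\mu^{N-1-\alpha}\\
-\sum_{r\in T_M}H_r\sum_{0\le\alpha<\alpha_r}\ell_k(\lambda^{\beta+\beta_r}\mu^\alpha)\,\mu^{\alpha_r-1-\alpha}\Big).
\end{multline*}
Every value of $\ell_k$ here has the form $\ell_k(m_i)=h_{ik}$ with $i\in S\cup T^0_M$.

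Regard the $h_{ik}$ with $i\in S$ and the $H_r$ as formal symbols. Give $\lambda$, $\mu$ and $H_r$ the weights $N$, $M$ and $M+N+w(r)$. Then $P$, $\hat f_k$ and $\hat g$ are homogeneous, and the coefficient we want is a polynomial in these symbols of weight $w(k)+w(l)-w(j)$. The $h_{ik}$ have nonnegative weights, and each $H_r$ has weight greater than $M$. For $M\ge w(k)+w(l)-w(j)$ the polynomial therefore contains no $H_r$, and we may compute it with all $H_r=0$.

Reduction modulo $P$ then becomes the substitution $\lambda=z^\nu$, $\mu=z^{(M,1)}$. It maps the monomials $\lambda^\beta\mu^\alpha$ with $\beta\in\Z$ and $0\le\alpha<N$ bijectively onto the $z^i$, $i\in\G$. It sends $\hat f_k$ to $f_k$ and $\hat g$ to $\lambda^{-1}\mu^{N-1}g_j$. The coefficient of $\lambda^{-1}\mu^{N-1}$ in the product is thus $\langle f_kf_lg_j\rangle$. \qed

\section*{Appendix C}

Here we prove the independence of the densities in Theorem \ref{lax}. Suppose that $\sum_j\gamma_j\tilde h_{jk_0}=DF$, with $F\in\F$ and finitely many constants $\gamma_j$.

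\emph{Passage to all flows.} Let $E$ be the Euler derivation of the grading. Then $[E,D_k]=w(k)D_k$, and $\tilde h_{jk}$ has weight $w(k)-w(j)$. Since $E$ preserves $D\F$, we may assume that all $j$ in the sum have the same weight $-v<0$.

The elements $EF-vF$ and $\theta_k=\sum_j\gamma_j\tilde h_{jk}-D_kF$ are annihilated by $D$. They are therefore constants, because $\F$ is freely generated by the derivatives of $u$. It follows that $0=E\theta_k=(v+w(k))\theta_k$, so $\theta_k=0$ for all $k\in T$. Inverting the matrix $(a_{lk})$, we obtain
\begin{equation}\label{C1}
\sum_y\frac{\partial F}{\partial y}\,\partial_ly=\sum_j\gamma_jh_{jl},\qquad l\in T^0,
\end{equation}
where $y$ runs over the coordinates.

\emph{A test point.} Let $\chi=(1-\lambda^{-1})^{1/N}$. Assign numerical values to the coordinates by setting $g_{j_c}=z^{-j_c}\chi^{-c}$ for $c=0,\dots,N-1$. At this point all coordinates of weight zero vanish.

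The partial derivatives of $F$ are regular at this point. To see this, let $F\in\F_V$ and choose $l\in T^0$ of class $1$ with $w(l)>V$. Differentiate (\ref{C1}) with respect to the coordinates of weights $w(l),\dots,w(l)+V$, on which $F$ does not depend. This gives a linear system for the $\partial F/\partial y$ with polynomial coefficients and right hand sides. Its matrix is block triangular, with the diagonal blocks $C_0,\dots,C_V$ of Lemma \ref{rank} for $\kappa=l$. It has full rank at the test point, and Cramer's rule gives the regularity.

\emph{A flow that is stationary there.} Fix $c\in\{1,\dots,N-1\}$ and put $\phi=z^{l_0}\chi^c=\sum_i\phi_iz^i$, where $l_0$ has class $c$ and large weight. At the test point, each product $\phi g_{j_{c'}}$ equals $\lambda^rg_{j_{c'-c}}$ or $\lambda^r\chi^Ng_{j_{c'-c}}$ with $r\ge1$. Hence $\phi W\subset W$ there.

Elements of $W$ have no constant term, so $\langle\phi g_j\rangle=0$ for all $j\in S$. This says that $\phi_j=\sum_{l\in T^0}h_{jl}\phi_l$, that is, $\phi=\sum_{l\in T^0}\phi_lf_l$. By (\ref{univ}), the value of $\sum_l\phi_l\partial_l$ on a coordinate $h_{jk}$ is $\langle f_k\phi g_j\rangle=0$ at the test point.

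Now multiply (\ref{C1}) by $\phi_l$, sum over $l$ and evaluate at the test point. We get $\sum_j\gamma_j\phi_j=0$. Only the label $j$ of class $c$ and weight $-v$ can contribute, and for it $\phi_j=\pm\binom{c/N}{r}\neq0$ for some $r$. So $\gamma_j=0$. As $c$ was arbitrary, all $\gamma_j$ vanish. \qed

\end{document}
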